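\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titlelabel{\thetitle.\,\,}
\setlist{noitemsep, topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainagain}{Theorem \ref{main}}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ssat}{\mathrm{ssat}}

\begin{document}

\title{\bf On the semisaturation number of the cycle of length five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a positive integer $n$ and a graph $F$, the semisaturation number $\ssat(n,F)$ is the least size of a graph of order $n$ in which the addition of any missing edge creates a new copy of $F$. We determine $\ssat(n,C_5)$ exactly for all sufficiently large $n$. This proves the conjecture of F\"uredi and Kim from 2013 that $\ssat(n,C_5)=11n/8+O(1)$. It also shows that, for large $n$, the exact value suggested by them is correct if and only if $n\not\equiv2,4\pmod 8$.
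\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if each of its missing edges completes a prescribed subgraph. This paper concerns the version in which the graph is allowed to contain that subgraph already. All graphs here are finite and simple. Given a graph $F$, a graph $G$ is called {\it $F$-semisaturated} if joining any two nonadjacent vertices of $G$ increases the number of copies of $F$. If, in addition, $G$ has no copy of $F$, then it is called {\it $F$-saturated}. The least numbers of edges in an $F$-semisaturated and in an $F$-saturated graph of order $n$ are denoted by $\ssat(n,F)$ and $\sat(n,F)$, respectively. Thus, $\ssat(n,F)\leqslant\sat(n,F)$. The subject goes back to Erd\H{o}s, Hajnal, and Moon \cite{ehm}, and it is surveyed in \cite{survey}.

Write $C_k$ for the cycle of length $k$. The two parameters coincide for the two shortest cycles. Both are equal to $n-1$ for $C_3$, and the results of Ollmann \cite{oll} and Tuza \cite{tuz} give
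$$\ssat(n,C_4)=\sat(n,C_4)=\left\lfloor\frac{3n-5}{2}\right\rfloor$$
for $n\geqslant5$. For the next cycle, Chen \cite{chen} proved that
\begin{equation}\label{chen}
\sat(n,C_5)=\left\lceil\frac{10(n-1)}{7}\right\rceil
\end{equation}
for $n\geqslant21$. Lan, Shi, Wang, and Zhang \cite{lan} found that $\sat(n,C_6)=4n/3+O(1)$. More recently, Mohammadian, Poursoltani, and Tayfeh-Rezaie \cite{mpt} obtained $\sat(n,C_k)=\frac{k-3}{k-4}n+O(1)$ for each fixed even $k\geqslant28$.

F\"uredi and Kim \cite{fk} discovered that the two parameters differ for $C_5$. Their results give
\begin{equation}\label{fkbounds}
\frac{9}{8}n-2<\ssat(n,C_5)\leqslant\left\lceil\frac{11(n-1)}{8}\right\rceil
\end{equation}
for $n\geqslant5$. The left inequality comes from their general lower bound for cycles, and we know of no later improvement on either side. They made the following conjecture and added that the right inequality of \eqref{fkbounds} might be an equality for all large $n$.

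\begin{conjecture}[\cite{fk}]\label{conj}
$\ssat(n,C_5)=\frac{11}{8}n+O(1)$.
\end{conjecture}

\noindent We settle both questions in Sections \ref{upper} and \ref{lower}, where the next theorem is proved.

\begin{theorem}\label{main}
For every integer $n\geqslant10^{16}$,
$$\ssat(n,C_5)=n-1+\left\lceil\frac34\left\lfloor\frac{n-1}{2}\right\rfloor\right\rceil.$$
If $n\equiv2\pmod 8$, then the extremal graph is unique up to isomorphism.
\end{theorem}

\noindent In particular, Conjecture \ref{conj} is true. The value in Theorem \ref{main} is one less than the upper bound in \eqref{fkbounds} when $n\equiv2,4\pmod8$, and is equal to it otherwise.

The plan of our lower bound comes from the treatment of even cycles in \cite{mpt}. There, a bounded exceptional set is removed, and its neighbors and the vertices of large degree serve as roots. Every other vertex is given one edge leading toward the roots, and the weight of the remaining edges is shared out. The exceptional set is bounded in \cite{mpt} by using the absence of $C_k$, which we cannot assume. Instead, we design one distribution rule that leaves boundedly many poorly served vertices per root, and we apply it twice. The first application, with all vertices of large degree as roots, shows that a single root suffices. The second one, with that single root, gives the exact value. Counting edges by distance layers also has an earlier history in this area, notably in the proof of \eqref{chen}.

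\section{Preliminaries}\label{prelim}

We begin with notation. For a graph $G$, we use $V(G)$ and $E(G)$ for its sets of vertices and edges, $N(v)$ for the neighborhood of a vertex $v$, and $G[S]$ for the subgraph induced by a set $S$. An {\it $\ell$-path} is a path with exactly $\ell$ edges. A {\it leaf} is a vertex of degree one, and a {\it support} is a vertex adjacent to a leaf. These two words always refer to the whole graph $G$. A single vertex and a single edge are both counted as stars.

A graph is $C_5$-semisaturated exactly when any two of its nonadjacent vertices are joined by a $4$-path. Such a graph is therefore connected and has diameter at most $4$. Parts (i) and (iv) of the next lemma appear in \cite{fk}; see also \cite{bar}.

\begin{lemma}\label{leaves}
Let $G$ be a $C_5$-semisaturated graph with at least $5$ vertices.
\begin{itemize}
\item[{\rm(i)}] Every support is adjacent to exactly one leaf.
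\item[{\rm(ii)}] A support $u$ is joined by a $3$-path to every vertex other than $u$ and its leaf.
\item[{\rm(iii)}] Any two supports have a common neighbor.
\item[{\rm(iv)}] Deleting a leaf from $G$ gives a $C_5$-semisaturated graph.
\end{itemize}
\end{lemma}

\begin{proof}
Two leaves are nonadjacent, so they are the ends of a $4$-path. This gives (i) and (iii). For (ii), take a $4$-path from the leaf of $u$ to the given vertex and delete its first edge. Part (iv) holds since a leaf is not an internal vertex of any path.
\end{proof}

\section{The upper bound}\label{upper}

This section describes the graphs that attain the value in Theorem \ref{main}. They are modeled on the example with $8t+1$ vertices and $11t$ edges in \cite{fk}.

Let $n\geqslant9$, $m=\lfloor(n-1)/2\rfloor$, and $t=\lfloor m/4\rfloor$. Choose a graph $L$ of order $m$ that is a disjoint union of $t$ paths, each having at least four vertices. Let $H$ be obtained from $L$ by adding a vertex $y$ adjacent to all vertices of $L$. Attach one new leaf to every vertex of $L$ and, if $n$ is even, attach one to $y$ as well. The resulting graph $G_n$ has $n$ vertices. If $n\equiv2\pmod8$, then each path of $L$ has exactly four vertices, and so $G_n$ is uniquely determined.

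\begin{lemma}\label{construction}
The graph $G_n$ is $C_5$-semisaturated and has $n-1+\lceil3m/4\rceil$ edges.
\end{lemma}

\begin{proof}
The edges of $G_n$ outside $L$ form a spanning tree, and $L$ has $m-t=\lceil3m/4\rceil$ edges. By Lemma \ref{leaves}(iv), we may assume that $n$ is even. It is enough to check that any two distinct vertices $u,v$ of $H$ are joined in $H$ by a $2$-path and by a $3$-path, and also by a $4$-path if they are nonadjacent. Indeed, these three properties take care of two leaves, of a leaf and a vertex of $H$, and of two vertices of $H$, respectively.

Every vertex $u$ of $L$ is an end of some path $uu'u''$ in $L$. This gives the paths $uu'y$ and $uu'u''y$, and so we may assume that $u,v\in V(L)$. Then, $uyv$ is a $2$-path. As no component of $L$ has two vertices, we may assume that $v$ has a neighbor $v'\neq u$ in $L$, and $uyv'v$ is a $3$-path. Finally, let $u$ and $v$ be nonadjacent. As no component of $L$ has three vertices, $u$ and $v$ have distinct neighbors $u'$ and $v'$ in $L$, and $uu'yv'v$ is a $4$-path.
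\end{proof}

\section{The lower bound}\label{lower}

Throughout this section, $G$ is a $C_5$-semisaturated graph on $n\geqslant5$ vertices. We first set up a distribution of weights for an arbitrary set of roots. We then reduce to one root, and finally prove Theorem \ref{main}.

\subsection{General properties}\label{general}

A {\it root set} is a set $W\subseteq V(G)$ that contains no leaf and is within distance $2$ of every vertex. Fix a root set $W$, and let $A$ and $B$ be the sets of vertices at distance $1$ and $2$ from $W$, respectively. The neighbors in $W$ of a vertex $v\in A$ are its {\it roots}. The neighbors in $A$ of a vertex $x\in B$ are its {\it parents}, and $x$ is a {\it child} of each of them. By Lemma \ref{leaves}(i), the leaves in $B$ correspond bijectively to the supports in $A$. Let $X$ be the set of vertices in $B$ that are not leaves. All neighbors of a vertex of $X$ lie in $A\cup X$.

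A {\it cluster} is the vertex set of a component of $G[A]$. A vertex that forms a cluster by itself is {\it solitary}. For a cluster $K$ containing $s(K)$ supports, define
$$\beta(K)=8\big|E(G[K])\big|+8\sum_{v\in K}\big(|N(v)\cap W|-1\big)-3|K|-3s(K).$$
For $x\in X$, let $p(x)$ be the number of parents of $x$, let $Q_x$ be the component of $G[X]$ containing $x$, and define
$$\theta(x)=\frac{8|E(Q_x)|}{|V(Q_x)|}-3\qquad\text{and}\qquad b(x)=8\big(p(x)-1\big)+\theta(x).$$
The meaning of these quantities is as follows. Each vertex outside $W$ keeps one edge leading toward $W$. Every other edge not contained in $W$ is worth $8$, and each vertex outside $W$ costs $3$. A leaf in $B$ is accounted for together with its parent. Summing up, we get
\begin{equation}\label{identity}
8|E(G)|-8\big|E(G[W])\big|-11\big(n-|W|\big)=\sum_K\beta(K)+\sum_{x\in X}b(x),
\end{equation}
where $K$ runs over all clusters. Since $Q_x$ is connected, we also have
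\begin{equation}\label{theta}
\theta(x)=5-\frac{8}{|V(Q_x)|}\quad\text{if $Q_x$ is a tree,}\qquad\text{and}\qquad\theta(x)\geqslant5\quad\text{otherwise.}
\end{equation}

\begin{lemma}\label{clusters}
Every cluster $K$ satisfies $\beta(K)\geqslant2|K|-8$. If $\beta(K)\leqslant1$, then $G[K]$ is a tree, each vertex of $K$ has exactly one root, and $K$ is described by a column of the following table.
$$\begin{array}{c|rrrrrrr}
|K|&1&1&2&2&3&3&4\\
s(K)&0&1&1&2&2&3&4\\ \hline
\beta(K)&-3&-6&-1&-4&1&-2&0
\end{array}$$
\end{lemma}

\begin{proof}
If $G[K]$ has a cycle or some vertex of $K$ has two roots, then $\beta(K)\geqslant8|K|-6|K|=2|K|$. Otherwise, $\beta(K)=5|K|-8-3s(K)$, where $0\leqslant s(K)\leqslant|K|$.
\end{proof}

We call a cluster $K$ {\it light} if $\beta(K)<0$. Suppose that $K$ is light and that all its vertices have the same root. We then declare the following vertices of $K$ to be {\it needy}: its only vertex if $|K|=1$, each of its supports if $|K|=2$, and the middle vertex of the path $G[K]$ if $|K|=3$. No other vertex is needy. Thus, a needy vertex has exactly one root, it is a center of the star induced by its cluster, and it is solitary or a support.

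A vertex $x\in X$ is {\it private} if $p(x)=1$ and {\it shared} otherwise. A shared vertex of degree two is a {\it connector}. A needy vertex is {\it weak} if it has exactly one shared child.

\begin{lemma}\label{threepath}
Let $v$ be a needy vertex with root $a$. If $vxv'a$ is a $3$-path, then $x$ is a shared child of $v$, and $v'$ is another parent of $x$.
\end{lemma}

\begin{proof}
We have $x\notin W$, as $a$ is the only root of $v$. Suppose that $x\in A$. Then, $v$ is the only neighbor of $x$ in $A$, and $a$ is its only neighbor in $W$. This forces $v'\in B$, although $v'$ is adjacent to $a$. Hence, $x\in B$. It follows that $v'\notin W$, and so $v'\in A$.
\end{proof}

We now move the weights from $X$ to $A$ by the following rule.
\begin{quote}
Each $x\in X$ divides $b(x)$ equally among its parents, with one exception. A connector, for which $b(x)=5$, that has exactly one weak parent sends $10/3$ to this parent and $5/3$ to the other one.
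\end{quote}
Let $\rho(v)$ be the total amount received by $v\in A$. For a cluster $K$, set $\rho(K)=\sum_{v\in K}\rho(v)$ and $\varphi(K)=\beta(K)+\rho(K)$. The right-hand side of \eqref{identity} is then equal to $\sum_K\varphi(K)$.

\begin{lemma}\label{amounts}
Let $x\in X$.
\begin{itemize}
\item[{\rm(i)}] If $x$ is private, then it has a neighbor in $X$ and sends $\theta(x)\geqslant1$ to its parent. This amount is at least $7/3$ if $|V(Q_x)|\geqslant3$.
\item[{\rm(ii)}] If $x$ is shared, then it sends at least $5/3$ to each parent. It sends at least $13/3$ to each parent unless it is a connector.
\item[{\rm(iii)}] If $x$ is shared and has a neighbor in $X$, then it sends at least $\min\{8,4+\theta(x)/2\}\geqslant9/2$ to each parent.
\end{itemize}
\end{lemma}

\begin{proof}
A private vertex is not a leaf, so it has a neighbor in $X$, and (i) follows from \eqref{theta}. A shared vertex that is not a connector sends $8-(8-\theta(x))/p(x)$ to each parent. If it has a neighbor in $X$, then $\theta(x)\geqslant1$, which gives (iii). If it has none, then $\theta(x)=-3$ and $p(x)\geqslant3$, so the amount is at least $13/3$. This proves (ii).
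\end{proof}

\begin{lemma}\label{served}
A needy vertex that is joined to its root by a $3$-path receives at least $10/3$ from its shared children. In particular, this holds for every needy support.
\end{lemma}

\begin{proof}
Let $v$ be needy with root $a$, and let $vxv'a$ be a $3$-path. By Lemma \ref{threepath}, $x$ is a shared child of $v$. In view of Lemma \ref{amounts}(ii), we may assume that $v$ is weak and that $x$ is a connector with parents $v$ and $v'$. It remains to show that $v'$ is not weak.

Suppose that $v'$ is weak. Its root is then $a$. Since $x$ is not adjacent to $a$, there is a $4$-path from $x$ to $a$. Deleting $x$ from it leaves a $3$-path from $v$ or $v'$ to $a$ that avoids $x$. By Lemma \ref{threepath}, one of $v$ and $v'$ has a shared child other than $x$, a contradiction.

The last assertion follows from Lemma \ref{leaves}(ii).
\end{proof}

A needy vertex $z$ is called {\it poor} if $\rho(z)<10/3$. The next lemma shows that poor vertices are rare.

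\begin{lemma}\label{poor}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] A poor vertex is solitary, is not a support, and is not joined to its root by a $3$-path.
\item[{\rm(ii)}] If $z$ and $z'$ are distinct poor vertices with the same root, then there is a $4$-path $zxwx'z'$ such that $x,w,x'\in X$ and both $x$ and $x'$ are private.
\item[{\rm(iii)}] Each vertex of $W$ is the root of at most $10$ poor vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{served}. We also note that, by Lemma \ref{amounts}(ii) and the distribution rule, a shared child of a poor vertex must be a connector with two weak parents.

(ii) The solitary vertices $z$ and $z'$ are nonadjacent, so there is a $4$-path $zxwx'z'$. By (i), neither $x$ nor $x'$ is their common root. Hence, $x,x'\in X$ and $w\in A\cup X$. If $w\in A$, then $x$ is a shared child of $z$, and so $w$ is weak. This is impossible, since both $x$ and $x'$ are shared children of $w$. Therefore, $w\in X$. Now, $x$ and $x'$ are not connectors, and thus they are private.

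(iii) Fix a poor vertex $z$. By Lemma \ref{amounts}(i) and \eqref{theta}, it has at most three private children, and each of them lies in a component of $G[X]$ with at most four vertices. So, there are at most nine possibilities for the vertex $x'$ in (ii), and $x'$ determines its parent $z'$.
\end{proof}

\subsection{Reduction to one root}

Here, we make our first use of the distribution rule.

\begin{lemma}\label{oneroot}
If $n\geqslant10^{16}$ and $|E(G)|\leqslant11n/8$, then $G$ has a root set consisting of one vertex.
\end{lemma}

\begin{proof}
Put $D=20000$, and let $W$ be the set of vertices of degree greater than $D$. Then, $|W|\leqslant11n/(4D)$.

We first show that $W$ is a root set. Suppose that some vertex $v$ is not within distance $2$ of $W$, and let $S$ be the set of vertices at distance at most $3$ from $v$. We have $|S|\leqslant1+D+D^2+D^3<10^{13}$. As the diameter is at most $4$, each vertex outside $S$ has a neighbor in $S$. By Lemma \ref{leaves}(i), at most $|S|$ of these vertices are leaves. Hence,
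$$|E(G)|\geqslant\sum_{u\notin S}\left(|N(u)\cap S|+\frac{|N(u)\setminus S|}{2}\right)\geqslant\frac32\big(n-2|S|\big)>\frac{11}{8}n,$$
a contradiction. So, we may apply Subsection \ref{general} to $W$.

Let $Y$ be the set of supports in $A$ that have exactly one root. If $Y\neq\varnothing$, fix $u_0\in Y$ and let $y$ be its root. Otherwise, let $y$ be any vertex of $W$. Define
\begin{align*}
Y_1&=\big\{u\in Y\,\big|\,\text{the root of $u$ is not $y$}\big\},\\
Y_2&=\big\{u\in Y\setminus Y_1\,\big|\,\text{$u$ has no neighbor in $A\cap N(y)$}\big\}.
\end{align*}
By Lemma \ref{leaves}(iii), each vertex of $Y_1$ has a common neighbor with $u_0$, and this neighbor is not in $W$. Thus, $|Y_1|\leqslant D^2$. By Lemma \ref{leaves}(ii), any two vertices $u,u'\in Y_2$ are joined by a $3$-path $uww'u'$. If $w\in W$, then $w=y$, and $w'$ is a neighbor of $u'$ in $A\cap N(y)$, which is impossible. Likewise, $w'\notin W$. So, the path avoids $W$, and we get $|Y_2|\leqslant D^3+1$.

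Call a cluster {\it exceptional} if it contains a poor vertex or a vertex of $Y_1\cup Y_2$. By Lemma \ref{poor}(iii), the number $h$ of exceptional clusters satisfies
$$h\leqslant D^3+D^2+1+10|W|.$$

Let $K$ be a light cluster that is not exceptional. Each support in $K$ has root $y$ and has a neighbor in $K\cap N(y)$. Together with Lemma \ref{clusters}, this shows that all vertices of $K$ have the same root and that $K$ is not a solitary support. Hence, $K$ contains $j\geqslant1$ needy vertices and $\beta(K)\geqslant-3j$. None of these vertices is poor, so $\rho(K)\geqslant10j/3$. Consequently,
\begin{equation}\label{lightbound}
\beta(K)+\frac{19}{20}\rho(K)\geqslant-3j+\frac{19}{6}j\geqslant\frac16.
\end{equation}

We claim that some nonexceptional cluster $K$ has $\beta(K)=\rho(K)=0$. Suppose not. Recall that $\beta(K)$ is an integer and that $\rho(K)$ is either $0$ or at least $1$. So, by \eqref{lightbound}, every nonexceptional cluster satisfies $\beta(K)+19\rho(K)/20\geqslant1/6$. Using this for $|K|\leqslant4$ and using $\beta(K)\geqslant2|K|-8$ for $|K|\geqslant5$, we obtain
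$$\beta(K)+\frac{19}{20}\rho(K)\geqslant\frac{|K|}{24}$$
for every nonexceptional cluster. For an exceptional cluster, the left-hand side is at least $2|K|-8\geqslant|K|/24-7$. Moreover, $\sum_K\rho(K)\geqslant|X|$ by Lemma \ref{amounts}, and $n-|W|\leqslant2|A|+|X|$. Now, \eqref{identity} yields
$$11|W|\geqslant\sum_K\varphi(K)\geqslant\frac{|A|}{24}+\frac{|X|}{20}-7h\geqslant\frac{n-|W|}{48}-7h.$$
It follows that
$$\frac{n}{48}\leqslant82|W|+7(D^3+D^2+1)<0.012\,n+6\cdot10^{13}\leqslant0.018\,n,$$
which is false. The claim is proved.

Take a cluster $K$ as in the claim. By Lemma \ref{clusters}, it consists of four supports from $Y$, and their root is $y$ because $K$ is not exceptional. They have no child in $X$, as $\rho(K)=0$. Therefore, these supports and their leaves form a component of $G-y$, all of whose vertices are within distance $2$ of $y$. Let $v\neq y$ be a vertex outside this component. By Lemma \ref{leaves}(ii), there is a $3$-path from a vertex of $K$ to $v$. It passes through $y$, so $v$ is also within distance $2$ of $y$. Hence, $\{y\}$ is a root set.
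\end{proof}

\subsection{Proof of Theorem \ref{main}}

In the lemmas of this subsection, we assume that $G$ has a root set $W=\{y\}$, and all notation refers to this root set. Put
$$\Phi=8|E(G)|-11(n-1).$$
This is an integer, and $\Phi=\sum_K\varphi(K)$ by \eqref{identity}. We denote the cluster of $v\in A$ by $K_v$, and we write $\varphi(z)$ for $\varphi(\{z\})$ when $z$ is solitary.

Since there is only one root, every light cluster contains a needy vertex, and every solitary vertex is needy. A shared child of a vertex $z$ provides a $3$-path from $z$ to $y$. So, by Lemma \ref{poor}(i), all children of a poor vertex are private. For a solitary vertex $z$, we have $\varphi(z)=\rho(z)-6$ if $z$ is a support and $\varphi(z)=\rho(z)-3$ otherwise. In particular, $\varphi(z)\geqslant1/3$ if $z$ is neither a support nor poor. Larger clusters are handled by the next lemma.

\begin{lemma}\label{large}
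Let $v\in A$ be not solitary. Then, $\varphi(K_v)\geqslant\max\{0,\rho(v)-2\}$. Moreover, $\varphi(K_v)>0$ if $v$ has a child in $X$, and $\varphi(K_v)\geqslant4/3$ if $v$ has a shared child.
\end{lemma}

\begin{proof}
If $K_v$ is not light, then $\varphi(K_v)\geqslant\rho(v)$, and the assertions follow from Lemma \ref{amounts}. If $K_v$ is light and has $j$ needy vertices, then $j\geqslant1$ and $\beta(K_v)\geqslant-2j$ by Lemma \ref{clusters}. These $j$ vertices are supports, so each of them receives at least $10/3$ by Lemma \ref{served}. Hence, $\varphi(K_v)\geqslant\max\{4/3,\rho(v)-2\}$.
\end{proof}

Thus, only poor vertices and solitary supports can have a negative value of $\varphi$. We first treat the case in which $y$ is adjacent to a leaf.

\begin{lemma}\label{withleaf}
Suppose that $y$ is a support. Then, either $\Phi\geqslant-1$, or else $\Phi=-3$, $n\equiv2\pmod8$, and $G$ is isomorphic to $G_n$.
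\end{lemma}

\begin{proof}
Let $z$ be the leaf adjacent to $y$. It is solitary, and $\varphi(z)=-3$. By Lemma \ref{leaves}(ii), each vertex other than $y$ and $z$ is joined to $y$ by a $3$-path. Hence, $z$ is the only poor vertex. There is no solitary support either, since its leaf would have no $3$-path to $y$. So, $\varphi(K)\geqslant0$ for every cluster $K\neq\{z\}$.

Assume that there is a shared vertex $x$. If $x$ is not a connector, then any parent $v$ of $x$ has $\rho(v)\geqslant13/3$, and so $\varphi(K_v)\geqslant4/3$. If $x$ is a connector, take a $3$-path $xvv'y$. Here, $v$ is a parent of $x$ and $v'\in A$, so $v$ is not solitary, and $\varphi(K_v)\geqslant4/3$ by Lemma \ref{large}. In both cases, $\Phi\geqslant-5/3$, which means that $\Phi\geqslant-1$.

Now, assume that there is no shared vertex. Then, each $3$-path from a vertex of $A$ to $y$ has both internal vertices in $A$. Consequently, no cluster $K\neq\{z\}$ induces a star. By Lemma \ref{clusters}, either $\beta(K)\geqslant2$, or $\beta(K)=0$ and $G[K]$ is a path on four supports. If $X\neq\varnothing$, then $\sum_{x\in X}b(x)\geqslant2$ by Lemma \ref{amounts}(i). In view of \eqref{identity}, we get $\Phi\geqslant-1$ unless $X=\varnothing$ and every cluster other than $\{z\}$ induces a path on four supports. In this last case, $\Phi=-3$, $n\equiv2\pmod8$, and $G$ is isomorphic to $G_n$.
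\end{proof}

For the other case, we need some information on solitary supports.

\begin{lemma}\label{solitary}
Let $u$ be a solitary support.
\begin{itemize}
\item[{\rm(i)}] For each solitary vertex $z\neq u$, there is a $3$-path $uxx'z$ with $x,x'\in X$.
\item[{\rm(ii)}] If $x$ is a private child of $u$, then $|V(Q_x)|\geqslant3$, and $Q_x$ contains another child of $u$.
\item[{\rm(iii)}] If $\varphi(u)\leqslant0$ and $u$ is not the only solitary vertex, then $u$ has exactly one child in $X$. This child is shared and has a neighbor in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma \ref{leaves}(ii) gives a $3$-path $uxx'z$. If one of $x$ and $x'$ were $y$, then the other one would be a neighbor of $u$ or $z$ in $A$. Hence, $x,x'\in X$.

(ii) Lemma \ref{leaves}(ii) gives a $3$-path $ux'wx$. Since $u$ is the only parent of $x$, we have $w\in X$. Thus, $x'\neq y$, and so $x'\in X$.

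(iii) We have $\rho(u)\leqslant6$. Suppose that $u$ has a private child $x$, and let $x'$ be a second child of $u$ in $Q_x$, as in (ii). If $x'$ is shared, then $\rho(u)\geqslant7/3+9/2>6$ by Lemma \ref{amounts}. If $x'$ is private, then $\rho(u)\geqslant7/3+7/3+10/3>6$ by Lemmas \ref{amounts} and \ref{served}. Therefore, all children of $u$ in $X$ are shared. By (i), one of them has a neighbor in $X$ and so sends at least $9/2$ to $u$. A second one would give $\rho(u)\geqslant9/2+5/3>6$.
\end{proof}

\begin{lemma}\label{withoutleaf}
If $y$ is not a support, then $\Phi\geqslant-1$.
\end{lemma}

\begin{proof}
As $\Phi$ is an integer, it suffices to prove that $\Phi>-2$. We distinguish three cases.

\medskip
\noindent{\it Case 1. Every solitary support $u$ has $\varphi(u)>0$.}

Only poor vertices can now have a negative value of $\varphi$. Also, $\varphi(K_v)>0$ whenever $v$ is not poor and has a child in $X$. If there is no poor vertex, then $\Phi\geqslant0$.

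Suppose that there is exactly one poor vertex $z$. It is not a leaf, since $y$ is not a support. So, it has a private child $x$, and $\varphi(z)\geqslant-2$. Let $x'$ be a neighbor of $x$ in $X$. If $x'$ is a child of $z$, then $\Phi\geqslant\varphi(z)\geqslant-1$. Otherwise, a parent of $x'$ lies in a cluster with a positive value of $\varphi$, and $\Phi>-2$.

Suppose next that there are at least two poor vertices. By Lemma \ref{poor}(ii), each poor vertex $z$ has a private child $x$ with $|V(Q_x)|\geqslant3$, and thus $\varphi(z)\geqslant-2/3$. We may assume that $\varphi(z)<0$ for some such $z$. Then, $x$ is the only child of $z$, and $Q_x$ is a path on three vertices by \eqref{theta}. By Lemma \ref{poor}(ii) again, $x$ is an end of $Q_x$, and every other poor vertex is the unique parent of the opposite end. Hence, there are exactly two poor vertices, and $\Phi\geqslant-4/3$.

\medskip
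\noindent{\it Case 2. There is exactly one solitary vertex, and it is a support.}

Denote this vertex by $u$. By Lemma \ref{served}, it has a shared child and $\varphi(u)\geqslant-8/3$. Another parent $v$ of this child is not solitary, so $\varphi(K_v)\geqslant4/3$ by Lemma \ref{large}. Therefore, $\Phi\geqslant-4/3$.

\medskip
\noindent{\it Case 3. Some solitary support $u$ has $\varphi(u)\leqslant0$, and there is another solitary vertex.}

Let $x$ be the only child of $u$ in $X$, as given by Lemma \ref{solitary}(iii). Set $Q=Q_x$, $q=|V(Q)|$, and $\theta=\theta(x)$, so that $q\geqslant2$. Since $\rho(u)\leqslant6$, Lemma \ref{amounts}(iii) gives $\theta\leqslant4$. By \eqref{theta}, $Q$ is a tree and $\theta=5-8/q$. Lemma \ref{solitary}(i) shows that every solitary vertex other than $u$ has a child in $Q$ that is adjacent to $x$.

Let $Z$ be the set of solitary vertices $z$ with $\varphi(z)\leqslant0$. To each $z\in Z$, assign one of its children in $Q$. If $z$ is not a support, then it is poor, the assigned child is private, and $\varphi(z)\geqslant\theta-3$. If $z$ is a support, then the assigned child is shared and is the only child of $z$ in $X$, by Lemma \ref{solitary}(iii). In this situation, $\varphi(z)\geqslant\theta/2-2$ by Lemma \ref{amounts}(iii). The assigned children are distinct. This is clear for the private ones, and it follows from Lemma \ref{solitary}(i) for the others. Hence, $|Z|\leqslant q$.

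If $q=2$, then $\theta=1$, and so $\varphi(u)\geqslant-3/2$, while a second member of $Z$ contributes at least $-2$. If $q\geqslant3$, then $\theta-3\geqslant\theta/2-2$ and $q(\theta/2-2)=q/2-4\geqslant-5/2$. As $\theta/2-2\leqslant0$, we conclude that
\begin{equation}\label{loss}
\sum_{z\in Z}\varphi(z)\geqslant\begin{cases}-7/2&\text{if }q=2;\\-5/2&\text{if }q\geqslant3.\end{cases}
\end{equation}

Let $v\neq u$ be another parent of $x$. It receives at least $9/2$ from $x$. If $v$ is not solitary, then $\varphi(K_v)\geqslant5/2$ by Lemma \ref{large}. If $v$ is solitary, then it has a second child $x'$ in $Q$, and one of the following holds.
\begin{itemize}
\item The vertex $v$ is not a support. Then, $\varphi(v)\geqslant9/2+1-3=5/2$.
\item The vertex $v$ is a support and $x'$ is shared. Then, $\varphi(v)\geqslant9/2+9/2-6=3$.
\item The vertex $v$ is a support and $x'$ is private. Then, $q\geqslant3$ by Lemma \ref{solitary}(ii), and so $\varphi(v)\geqslant9/2+7/3-6=5/6$.
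\end{itemize}
Thus, $\varphi(K_v)\geqslant5/2$ if $q=2$, and $\varphi(K_v)\geqslant5/6$ if $q\geqslant3$. In particular, $v\notin Z$. Every cluster disjoint from $Z$ has a nonnegative value of $\varphi$. So, \eqref{loss} gives $\Phi\geqslant-1$ if $q=2$, and $\Phi\geqslant-5/3$ if $q\geqslant3$.
\end{proof}

It remains to put the pieces together. For convenience, we repeat the statement of the theorem.

\begin{mainagain}
For every integer $n\geqslant10^{16}$,
$$\ssat(n,C_5)=n-1+\left\lceil\frac34\left\lfloor\frac{n-1}{2}\right\rfloor\right\rceil.$$
If $n\equiv2\pmod 8$, then the extremal graph is unique up to isomorphism.
\end{mainagain}

\begin{proof}
Put $m=\lfloor(n-1)/2\rfloor$, and let $G$ be a $C_5$-semisaturated graph of order $n$ with $\ssat(n,C_5)$ edges. By Lemma \ref{construction},
$$|E(G)|\leqslant n-1+\left\lceil\frac{3m}{4}\right\rceil\leqslant\frac{11(n-1)}{8}+\frac34<\frac{11}{8}n.$$
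So, $G$ has a root set with one vertex by Lemma \ref{oneroot}. Write $|E(G)|=n-1+f$. Then, $\Phi=8f-3(n-1)$, and Lemmas \ref{withleaf} and \ref{withoutleaf} show that $\Phi=-3$ or $\Phi\geqslant-1$.

If $n$ is even, then $\Phi\geqslant-3$ gives $f\geqslant3(n-2)/8=3m/4$. If $n$ is odd, then $\Phi$ is even. Hence, $\Phi\geqslant0$, and $f\geqslant3(n-1)/8=3m/4$. In both cases, $f\geqslant\lceil3m/4\rceil$, which proves the formula.

Finally, let $n\equiv2\pmod8$. Then, $f=3(n-2)/8$, and so $\Phi=-3$. By Lemmas \ref{withleaf} and \ref{withoutleaf}, $G$ is isomorphic to $G_n$.
\end{proof}

\section{Concluding remarks}

We have found the exact value of $\ssat(n,C_5)$ for large $n$. A comparison with \eqref{chen} shows that
$$\sat(n,C_5)-\ssat(n,C_5)=\frac{3}{56}n+O(1).$$
The assumption $n\geqslant10^{16}$ is used only in Lemma \ref{oneroot}, and we have not tried to optimize it. In particular, for every $n\geqslant9$, the formula in Theorem \ref{main} gives the least size of a $C_5$-semisaturated graph of order $n$ and radius at most two. We do not know the smallest order from which the theorem itself holds. A natural next case is $C_6$, for which the bound $\ssat(n,C_6)\leqslant\lceil4n/3\rceil$ is given in \cite{fk}. It would be interesting to decide whether the coefficient $4/3$ is best possible.

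\end{document}
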